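\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\scal}{\operatorname{scal}}
\setlist[enumerate]{label=(\roman*),leftmargin=*,topsep=2pt,itemsep=1pt}

\begin{document}

\title{Exotic spheres under extrinsic curvature pinching}
\author{Claude}
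\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study compact submanifolds satisfying the Howard--Wei inequality
$S<2kc+n^2H^2/(n-k)$ in a Riemannian manifold whose curvature operator is
at least $c\geq0$. For $k\leq2$, a simply connected submanifold of this
kind is diffeomorphic to the standard sphere. We show that smooth rigidity
ends exactly at $k=2$. In every dimension $n\geq7$ with $n\equiv3\pmod4$,
the inequality with $k=3$ admits exotic smooth structures on
$\Sf^2\times\Sf^{n-2}$, and the inequality with $k=4$ admits exponentially
many exotic spheres. The vanishing of integral homology known in space
forms fails for every $k\geq3$. The ambient manifolds are open and have
positive curvature operator. The underlying result is intrinsic: there are
exotic spheres that satisfy every open convex curvature condition valid on
$\Sf^{n-3}\times\R^3$. In particular, they carry metrics with
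$(3n-5)$-positive curvature operator whose curvature tensor is pointwise
within relative distance $\sqrt{6/n}$ of constant curvature. They arise
from lens space bundles over the two-torus by three surgeries, and are
detected by the index theorem for orbifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

A pinching theorem for submanifolds deduces information about a manifold
from an upper bound on its second fundamental form. The information may
concern the Betti numbers, the integral homology, or the smooth structure.
It is natural to ask how long each of these conclusions survives as the
bound is relaxed.

This line of research goes back to Simons \cite{Sim} and to Chern, do
Carmo and Kobayashi \cite{CdCK}. Lawson and Simons \cite{LS} brought in
integral homology through the study of stable currents. Building on their
method, Howard and Wei \cite{HW} considered the inequalities
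\begin{equation}\label{pinch}
S<2kc+\frac{n^2H^2}{n-k},\qquad 1\leq k\leq n/2, \tag{$*_k$}
\end{equation}
for a compact submanifold $M^n$ of a simply connected space form of
curvature $c\geq0$. Here $S$ is the squared norm of the second fundamental
form $\alpha_f$, and $H$ is the length of $\frac1n\tr\alpha_f$. In that
setting, \eqref{pinch} forces $H_p(M;\Z)=0$ for $k\leq p\leq n-k$.

Vlachos \cite{V1} studied the cases $k=1,2$ in an arbitrary ambient
manifold $\bar M$, not necessarily complete, with curvature operator
bounded below by $c\geq0$. He asked what restrictions the inequalities
impose in this generality for the remaining values of $k$. In \cite{V2} he
obtained vanishing theorems for the Betti numbers of pinched submanifolds
in the same class of ambient manifolds.

For $k\leq2$ and $n\geq4$, the inequality controls even the smooth
structure. By \cite[Lemma~11]{V1}, it implies positive isotropic curvature.
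A simply connected $M^n$ is then homeomorphic to $\Sf^n$ by Micallef and
Moore \cite{MM}. It is in fact diffeomorphic to $\Sf^n$, by the
classification of Brendle \cite{Br}, which Brendle and Tsiamis \cite{BT}
have recently completed in all dimensions.

The purpose of this paper is to show that, in general ambient manifolds,
neither the smooth conclusion nor the integral one extends beyond $k=2$.
It is convenient to allow a real parameter. Given $0<\kappa<n$, we call a
compact manifold $M^n$ \emph{$\kappa$-pinchable} if it embeds in a
Riemannian manifold with curvature operator bounded below by some $c>0$, in
such a way that
\begin{equation}\label{kappa}
S<\frac{n^2H^2}{n-\kappa}\tag{$**$}
\end{equation}
at every point. Such an embedding satisfies \eqref{pinch} for every
$k\geq\kappa$. Throughout, compact manifolds are connected and have no
boundary unless one is mentioned.

Our first theorem concerns spheres.

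\begin{theorem}\label{main}
Let $n\geq7$ with $n\equiv3\pmod 4$. There are at least $2^{(n-5)/2}-1$
exotic $n$-spheres, pairwise distinct as oriented smooth manifolds, that
are $\kappa$-pinchable for every $\kappa\in(3,n)$. In particular, they
satisfy the inequality in \eqref{pinch} for every $k\geq4$.
\end{theorem}

The second theorem shows that rigidity is lost as soon as the parameter
exceeds two.

\begin{theorem}\label{three}
The following compact, simply connected manifolds exist and are
$\kappa$-pinchable for every $\kappa\in(2,n)$. In particular, they satisfy
\eqref{pinch} for every $k\geq3$.
\begin{enumerate}
\item For $n\geq7$ with $n\equiv3\pmod4$, at least $2^{(n-5)/2}-1$
manifolds that are homeomorphic but not diffeomorphic to
$\Sf^2\times\Sf^{n-2}$, and are pairwise distinct as oriented smooth
manifolds.
\item For every $n\geq6$ and every integer $q\geq2$, a manifold $M^n$ such
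that $H_p(M;\Z)$ contains an element of order $q$ for all
$3\leq p\leq n-3$.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} and part (i) of Theorem~\ref{three} follow from a
statement that makes no reference to an ambient space. By a
\emph{curvature cone} we mean an open, convex, $O(n)$-invariant cone of
algebraic curvature operators on $\R^n$. A manifold \emph{admits} a
curvature cone if it has a metric whose curvature operator lies in that
cone at every point. We write $\cR_s$ for the curvature operator of
$\Sf^{n-s}\times\R^s$.

\begin{theorem}\label{intr}
Let $n\geq7$ with $n\equiv3\pmod4$. There are compact oriented
$n$-manifolds $\Sigma_j$ and $M_j$, $1\leq j<2^{(n-5)/2}$, with the
following properties:
\begin{enumerate}
\item Each $\Sigma_j$ is homeomorphic but not diffeomorphic to $\Sf^n$,
and admits every curvature cone containing $\cR_3$.
\item Each $M_j$ is homeomorphic but not diffeomorphic to
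$\Sf^2\times\Sf^{n-2}$, and admits every curvature cone containing $\cR_2$.
\item If $j\neq j'$, there is no orientation preserving diffeomorphism
$\Sigma_j\to\Sigma_{j'}$ or $M_j\to M_{j'}$.
\end{enumerate}
\end{theorem}

The number of flat directions here does not depend on $n$. By comparison,
the usual description of exotic spheres as boundaries of plumbings leads to
cones containing $\cR_{(n+1)/2}$, which falls just outside the range of
\eqref{pinch}. At the other end, the cone of positive isotropic curvature
contains $\cR_1$ and is admitted by no exotic sphere of dimension at least
five \cite{BT}.

Theorem~\ref{intr} also bears on several intrinsic sphere theorems. Let
$\cR_I$ and $\cR_W$ denote the constant curvature part and the Weyl part of
a curvature operator $\cR$, and let $|\cdot|$ be the Hilbert--Schmidt norm
on endomorphisms of $\Lambda^2\R^n$.

\begin{corollary}\label{cor}
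Each exotic sphere $\Sigma_j$ carries a metric of positive scalar curvature
with all of the following properties:
\begin{enumerate}
\item The sum of the $3n-5$ smallest eigenvalues of $\cR$ is positive.
\item At every point,
\[
|\cR-\cR_I|^2<\frac6n\,|\cR|^2
\qquad\text{and}\qquad
|\cR_W|<\frac{\sqrt3\,\scal}{(n-3)(n-4)}.
\]
\item The Bochner--Weitzenb\"ock operator on $p$-forms is positive definite
for $4\leq p\leq n-4$.
\end{enumerate}
\end{corollary}

Petersen and Wink \cite{PW} proved that a compact manifold with
$\lceil n/2\rceil$-positive curvature operator has vanishing intermediate
Betti numbers, and asked whether it is diffeomorphic to a space form. We do
not settle their question. Part (i) shows, however, that the answer becomes
negative if $\lceil n/2\rceil$ is replaced by $3n-5$, even for manifolds
homeomorphic to a sphere. Part (ii) should be compared with Huisken's
theorem \cite{Hu}, by which a bound for $|\cR-\cR_I|^2/|\cR|^2$ of order
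$n^{-2}$, with $\scal>0$, forces a spherical space form. Exotic spheres of
positive sectional curvature have been constructed recently; see
\cite{HLY,GG}. Those results concern a different curvature condition and
are not used here.

The main new ingredient is topological. Surgeries on spheres of low
dimension never turn $\Sf^n$ into an exotic sphere (Remark~\ref{disc}). We
start instead from a bundle of lens spaces over the two-torus, which is
locally indistinguishable from a sphere bundle. Its monodromy is chosen so
that all the torsion of the fibre disappears from the homology of the total
space. Surgeries on two circles and one two-sphere then produce a homotopy
sphere. This sphere bounds a contractible orbifold, and the singular set of
the orbifold makes its Eells--Kuiper invariant \cite{EK} nonzero.

Three ingredients come from earlier work. The use of monodromy to remove
homology is familiar from the homotopy spheres of Cappell and Shaneson
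\cite{CS}. Computations of Eells--Kuiper invariants through orbifolds and
Dedekind sums appear in the work of Goette \cite{Goe}, of Goette, Kerin and
Shankar \cite{GKS}, and of Goodman \cite{Goo}. The metrics are supplied by
Hoelzel's extension \cite{Ho} of the Gromov--Lawson surgery theorem
\cite{GL}.

Two questions remain open. We do not know whether an exotic sphere can
satisfy \eqref{pinch} with $k=3$. Also, our ambient manifolds are
incomplete, as the setting of \cite{V1} allows, and we do not know whether
the examples occur in a complete manifold with nonnegative curvature
operator.

Section~2 collects the results on surgery and index theory that we quote,
and reduces \eqref{kappa} to a curvature cone. The manifolds are
constructed in Section~3, and their smooth structures are distinguished in
Section~4, which concludes the proof of Theorem~\ref{intr}. The remaining
statements are deduced in Section~5. Section~6 contains examples.

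\section{Preliminaries and auxiliary results}

\subsection{Curvature cones and surgery}

Curvature operators are normalized so that the unit sphere has $\cR=I$.
Thus $\cR_s$ is the orthogonal projection of $\Lambda^2\R^n$ onto
$\Lambda^2\R^{n-s}$. The average of $\cR_s$ over $O(n-s+1)$ is a positive
multiple of $\cR_{s-1}$. Hence a curvature cone that contains $\cR_s$ also
contains $\cR_{s-1},\dots,\cR_0$.

\begin{theorem}[{\cite[Theorem A]{Ho}}]\label{hoelzel}
Let $C$ be a curvature cone containing $\cR_s$, where $1\leq s\leq n-2$. If
$M^n$ admits $C$, then so does every manifold obtained from $M^n$ by
surgery on an embedded framed sphere of dimension at most $s-1$.
\end{theorem}

\subsection{The pinching condition as a curvature cone}

For a symmetric endomorphism $A$, set $\Lambda^2A(v\wedge w)=Av\wedge Aw$.
Given $0<\kappa<n$, let $\cP_\kappa$ be the set of algebraic curvature
operators $\cR$ for which there are finitely many symmetric endomorphisms
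$A_\alpha$ with
\begin{equation}\label{cone}
\cR-\sum_\alpha\Lambda^2A_\alpha>0
\qquad\text{and}\qquad
(n-\kappa)\sum_\alpha|A_\alpha|^2<\sum_\alpha(\tr A_\alpha)^2.
\end{equation}

\begin{lemma}\label{iscone}
The set $\cP_\kappa$ is a curvature cone. It contains $\cR_s$ whenever
$s<\kappa$.
\end{lemma}

\begin{proof}
The set is clearly open and $O(n)$-invariant. It is closed under positive
multiples, by rescaling the $A_\alpha$. It is closed under sums, by taking
the union of two families of endomorphisms.

Let $P$ be the projection onto $\R^{n-s}$, so that $\Lambda^2P=\cR_s$. For
$a<b$, let $B_{ab}$ interchange the basis vectors $e_a$ and $e_b$ and
annihilate the others. Then $\tr B_{ab}=0$ and $|B_{ab}|^2=2$, and
$-\Lambda^2B_{ab}$ is the projection onto $e_a\wedge e_b$. For the family
consisting of $P$ and all the $\varepsilon B_{ab}$, the operator in
\eqref{cone} equals $\varepsilon^2I$. The second inequality reads
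\[
(n-\kappa)\bigl(n-s+n(n-1)\varepsilon^2\bigr)<(n-s)^2.
\]
It holds for small $\varepsilon>0$ because $\kappa>s$.
\end{proof}

\begin{proposition}\label{ambient}
Let $(M^n,g)$ be compact, with curvature operator in $\cP_\kappa$ at every
point. Then $(M^n,g)$ embeds isometrically, subject to \eqref{kappa}, in a
manifold whose curvature operator is bounded below by a positive constant.
In particular, $M^n$ is $\kappa$-pinchable.
\end{proposition}

\begin{proof}
A family satisfying \eqref{cone} at one point extends to smooth tensor
fields satisfying \eqref{cone} nearby. Cover $M$ by finitely many such
neighborhoods, and choose subordinate smooth functions $\chi_i$ with
$\sum\chi_i^2=1$. Multiply the $i$-th family by $\chi_i$ and take the union
of the resulting families. Since \eqref{cone} is quadratic in the
$A_\alpha$, we obtain global symmetric tensors $A_1,\dots,A_d$ that satisfy
\eqref{cone} everywhere.

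On a neighborhood of $M=M\times\{0\}$ in $M\times\R^d$, consider the metrics
\[
g_0=g-2\sum_\alpha y_\alpha\,g(A_\alpha\cdot,\cdot)+|dy|^2,
\qquad
g_t=e^{-t|y|^2}g_0.
\]
For every $t$, the induced metric on $M$ is $g$, the fields
$\partial/\partial y_\alpha$ form an orthonormal normal frame, and the
corresponding shape operators are the $A_\alpha$. Therefore
$S=\sum|A_\alpha|^2$ and $n^2H^2=\sum(\tr A_\alpha)^2$, and \eqref{kappa}
holds.

Let $\bar\cR_t$ be the curvature operator of $g_t$ along $M$, and let $\Pi$
be the projection onto the normal space. The function $-t|y|^2/2$ vanishes
to first order along $M$, where its Hessian is $-t\Pi$. The formula for a
conformal change of metric therefore gives
\[
\bar\cR_t=\bar\cR_0+t\,\hat\Pi,
\qquad
\hat\Pi(v\wedge w)=\Pi v\wedge w+v\wedge\Pi w.
\]
The operator $\hat\Pi$ is nonnegative, with kernel $\Lambda^2TM$. By the
Gauss equation, the quadratic form of $\bar\cR_0$ on this kernel is
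$\cR-\sum\Lambda^2A_\alpha$, which is positive definite. Since $M$ is
compact, $\bar\cR_t$ is positive definite along $M$ for large $t$. For such
a $t$, the curvature operator of $g_t$ has a positive lower bound on a
small tubular neighborhood of $M$.
\end{proof}

\subsection{The index theorem for orbifolds}

We use the following case of Kawasaki's theorems.

\begin{theorem}[\cite{K1,K2}]\label{kawasaki}
Let $Z$ be a compact spin orbifold of dimension $4l$, without boundary.
Suppose that its singular set lies in finitely many disjoint pieces $D/G$.
Here $D$ is a compact spin manifold with boundary, and $G$ is a finite
group that acts on $D$ and on its spin structure, freely near
$\partial D$. Then the signature of $Z$ and the index of its Dirac operator
$\mathcal D$ are given by
\begin{align*}
\operatorname{sign}Z&=\int_Z L_l+\sum_{D/G}\frac1{|G|}\sum_{g\neq1}\sigma(g),\\
\operatorname{ind}\mathcal D&=\int_Z\hat A_l+\sum_{D/G}\frac1{|G|}\sum_{g\neq1}\rho(g),
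\end{align*}
where $\sigma(g)$ and $\rho(g)$ are the contributions of the fixed point
set of $g$ in $D$ to the equivariant signature and Dirac index theorems of
\cite{AS}.
\end{theorem}

We need these contributions only when $g$ has odd order and its fixed point
set is a two-torus $F$, whose normal bundle is a sum of complex line
bundles. Let $x_i$ be their first Chern classes, and let $g$ act on them by
the scalars $\lambda_i$. With the complex orientation,
\begin{equation}\label{local}
\sigma(g)=\int_F\prod_i\frac{\lambda_ie^{2x_i}+1}{\lambda_ie^{2x_i}-1},
\qquad
\rho(g)=\int_F\prod_i\frac1{\lambda_i^{1/2}e^{x_i/2}-\lambda_i^{-1/2}e^{-x_i/2}},
\end{equation}
where $\lambda_i^{1/2}$ is the square root of odd order. Both contributions
change sign when the orientation is reversed.

We also recall from \cite{Hir} that, modulo products of lower Pontryagin
classes,
\begin{equation}\label{LA}
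L_l\equiv-2^{2l+1}(2^{2l-1}-1)\,\hat A_l .
\end{equation}

\section{Construction of the manifolds}

Throughout Sections~3 and~4, we write $n=2m+1$, where $m\geq3$ is odd. By
Dirichlet's theorem, we may fix a prime $q$ with
\begin{equation}\label{prime}
q\equiv1\pmod m,\qquad q\equiv\pm3\pmod 8.
\end{equation}
We also fix an element $u$ of order $m$ in $(\Z/q)^*$, and set
$\zeta=e^{2\pi\sqrt{-1}/q}$.

\subsection{Lens space bundles over the torus}

Define unitary transformations of $\C^m$ by
\[
\gamma=\operatorname{diag}\bigl(\zeta,\zeta^u,\dots,\zeta^{u^{m-1}}\bigr),
\qquad
\tau(z_0,\dots,z_{m-1})=(z_1,\dots,z_{m-1},z_0).
\]
Then $\tau\gamma\tau^{-1}=\gamma^u$. Hence $G=\langle\gamma,\tau\rangle$
has order $qm$, and $\Gamma=\langle\gamma\rangle$ is a normal subgroup of
order $q$. Since $1+u+\dots+u^{m-1}\equiv0\pmod q$ and $m$ is odd, we have
$G\subset SU(m)$. The group $\Gamma$ acts freely on
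$\Sf^{2m-1}=\Sf^{n-2}$, and the quotient is a lens space $N$.

Consider the $m$-fold covering of tori
\[
\pi\colon F=\R^2/(m\Z\times\Z)\to Y=\R^2/\Z^2.
\]
Let $G$ act on $F$ so that $\gamma$ acts trivially and $\tau$ translates by
$(1,0)$. For $j\in\Z$, let $\ell_j$ be a Hermitian line bundle of degree
$j$ over $Y$, and put
\[
E_j=\pi^*(\ell_j^{\otimes2})\otimes\C^m .
\]
The group $G$ acts on $E_j$, by deck transformations on the first factor
and linearly on the second. Elements outside $\Gamma$ have no fixed points,
since they move every point of $F$. Each nontrivial element of $\Gamma$
fixes exactly the zero section. Writing $D(E_j)$ and $S(E_j)$ for the unit
disc and sphere bundles, we set
\[
U_j=D(E_j)/G,\qquad X_j=\partial U_j=S(E_j)/G.
\]
Then $X_j$ is a compact $n$-manifold, and the projection
$p\colon X_j\to Y$ is a bundle with fibre $N$. The underlying space of the
orbifold $U_j$ deformation retracts onto $Y$, by a retraction that extends
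$p$.

The tangent bundle of $D(E_j)$ is equivariantly isomorphic to the pullback
of the complex bundle $TF\oplus E_j$, and we use the complex orientation.
Since $G\subset SU(m)$ and $G$ acts on $F$ by translations, the determinant
of this bundle has the equivariant square root $\pi^*(\ell_j^{\otimes m})$.
Thus $U_j$ is a spin orbifold, and $X_j$ inherits a spin structure.

\begin{lemma}\label{metric}
The manifold $X_j$ admits every curvature cone containing $\cR_2$.
\end{lemma}

\begin{proof}
A unitary connection on $\ell_j$ induces a $G$-invariant connection on
$E_j$. Give $S(E_j)$ the connection metric with unit round fibres over the
flat metric of $F$ scaled by $t^2$. This metric descends to $X_j$. In a
radial gauge over a unit disc of the scaled base, the connection form and
its derivatives are $O(t^{-2})$, uniformly in the center of the disc. Hence
the curvature operator converges uniformly to the $O(n)$-orbit of $\cR_2$
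as $t\to\infty$.
\end{proof}

Choose disjoint embedded loops $a,b\subset X_j$ that project to the two
standard generators of $\pi_1(Y)$, in this order. The next lemma is the
reason for our choice of $G$.

\begin{lemma}\label{homology}
The projection $p$ induces isomorphisms $H_i(X_j;\Z)\to H_i(Y;\Z)$ for
$i\leq n-3$. Moreover, $\pi_1(X_j)$ is normally generated by $a$ and $b$.
\end{lemma}

\begin{proof}
Apart from the degrees $0$ and $n-2$, the nonzero homology groups of $N$
are
\[
H_{2h-1}(N;\Z)=H_{2h-1}(\Gamma;\Z)\cong\Z/q,\qquad 1\leq h\leq m-1.
\]
The monodromy along $p(a)$ acts on $\Gamma=\pi_1(N)$ by the power
$u^{\pm1}$. The group $H^{2h}(\Gamma;\Z)$, which is dual to
$H_{2h-1}(\Gamma;\Z)$, is generated by the $h$-th power of a class of
degree two. Hence the monodromy acts on $H_{2h-1}(N;\Z)$ by multiplication
by $u^{\pm h}$. Since $u$ has order $m$, the element $u^{\pm h}-1$ is
invertible in $\Z/q$.

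If a generator $t$ of $\Z^2$ acts on a module with $t-1$ invertible, then
the homology of the torus with coefficients in that module vanishes in all
degrees. Consequently, the Serre spectral sequence of $p$ is concentrated
in the rows $0$ and $n-2$. This proves the first assertion.

The group $\pi_1(X_j)$ is an extension of $\Z^2$ by $\Gamma$. Its quotient
by the normal closure of $a$ and $b$ is therefore generated by $\gamma$.
The relation $a\gamma a^{-1}=\gamma^{u^{\pm1}}$ gives
$\gamma^{u^{\pm1}-1}=1$ in this quotient, so the quotient is trivial.
\end{proof}

\subsection{The three surgeries}

Frame $a$ and $b$ so that the spin structure extends over the corresponding
two-handles. Attach these handles to $U_j$, and denote the boundary of the
resulting spin orbifold by $M_j$. Thus $M_j$ is obtained from $X_j$ by
surgeries on two circles.

\begin{lemma}\label{M}
The manifold $M_j$ is simply connected, and there is a map
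$r\colon M_j\to\Sf^2$ that induces isomorphisms on $H_i(\,\cdot\,;\Z)$ for
$i\leq n-3$.
\end{lemma}

\begin{proof}
The trace $V$ of the two surgeries is homotopy equivalent to $X_j$ with
two $2$-cells attached along $a$ and $b$. By Lemma~\ref{homology}, it is
simply connected. Let $Y'$ be the torus $Y$ with $2$-cells attached along
$p(a)$ and $p(b)$; then $Y'\simeq\Sf^2$. The projection $p$ extends to a
map $V\to Y'$. By Lemma~\ref{homology} and the five lemma, this map induces
isomorphisms on homology in degrees at most $n-3$.

Viewed from its other end, $V$ is obtained from $M_j$ by attaching handles
of index $n-1$. Hence the inclusion $M_j\subset V$ induces isomorphisms on
$\pi_1$ and on homology in the same range.
\end{proof}

By the Hurewicz theorem and general position, a generator of
$H_2(M_j;\Z)\cong\Z$ is represented by an embedded sphere
$\Sf^2\subset M_j$. Its normal bundle is trivial, since $M_j$ is spin.
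Attach a three-handle along this sphere. We obtain a spin orbifold $W_j$,
and we set $\Sigma_j=\partial W_j$.

\begin{proposition}\label{top}
The underlying space of $W_j$ is contractible. The manifold $\Sigma_j$ is
homeomorphic to $\Sf^n$, and $M_j$ is homeomorphic to
$\Sf^2\times\Sf^{n-2}$.
\end{proposition}

\begin{proof}
The underlying space of $W_j$ is homotopy equivalent to $Y'\simeq\Sf^2$
with a $3$-cell attached by a map of degree $\pm1$. It is therefore
contractible.

By Lemma~\ref{M}, the trace of the third surgery is simply connected, and
its reduced homology vanishes in degrees at most $n-3$. This trace is
obtained from $\Sigma_j$ by attaching one handle of index $n-2$. Hence
$\Sigma_j$ is simply connected, and $H_i(\Sigma_j;\Z)=0$ for
$1\leq i\leq n-4$. Since $n\geq7$, we have $n-4\geq m$. By Poincar\'e
duality, $\Sigma_j$ is a homotopy sphere, and by Smale's theorem it is
homeomorphic to $\Sf^n$.

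Lemma~\ref{M} and Poincar\'e duality show that the cohomology of $M_j$ is
$\Z$ in degrees $0,2,n-2,n$, and zero otherwise. Let
$s\colon M_j\to\Sf^{n-2}$ be the Pontryagin--Thom collapse of a tubular
neighborhood $\Sf^2\times D^{n-2}$ of the embedded sphere. It pulls a
generator of $H^{n-2}(\Sf^{n-2};\Z)$ back to the Poincar\'e dual of that
sphere. Since $r$ has degree $\pm1$ on the sphere, the map
\[
\phi=(r,s)\colon M_j\to\Sf^2\times\Sf^{n-2}
\]
induces an isomorphism on cohomology. It is thus a homotopy equivalence.

We use two facts from topological surgery \cite{KS,Wall}. First, a homotopy
equivalence between compact, simply connected manifolds of dimension at
least five is homotopic to a homeomorphism if its topological normal
invariant is trivial. Second, $\pi_i(G/\mathrm{Top})=0$ for odd $i$, while
$\pi_2(G/\mathrm{Top})=\Z/2$ is detected by the Arf invariant. As $n-2$ and
$n$ are odd, the normal invariant of $\phi$ is trivial provided that its
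restriction to $\Sf^2\times\{y_0\}$ is. Take for $y_0$ the image of the
center of $D^{n-2}$. The transverse preimage of $\Sf^2\times\{y_0\}$ is
then the embedded two-sphere. Its first homology vanishes, and so does the
Arf invariant. Hence $\phi$ is homotopic to a homeomorphism.
\end{proof}

\begin{remark}\label{disc}
The singular set of $W_j$ is essential. Suppose that a homotopy sphere
$\Sigma^n$, $n\geq5$, bounds a smooth manifold $W$ built from handles of
index at most $n/2$. Then $\Sigma\to W$ is onto on $\pi_1$ and on homology
in degrees at most $n/2$. Hence $W$ is contractible, and it is a disc by
the $h$-cobordism theorem.
\end{remark}

\section{Proof of Theorem \ref{intr}}

\subsection{The contribution of the singular set}

For a $q$-th root of unity $\lambda\neq1$, put
\[
v(\lambda)=\frac{\lambda+1}{\lambda-1},\qquad
w(\lambda)=\frac{-\lambda}{(\lambda-1)^2},\qquad
\lambda_i=\lambda^{u^i}\quad(0\leq i\leq m-1).
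\]
Define
\[
T=\frac12\sum_{\lambda\neq1}w(\lambda)\prod_{i=1}^{m-1}v(\lambda_i),
\qquad
T'=-\sum_{\lambda\neq1}\ \sum_{i=0}^{m-1}v(\lambda_i)
\prod_{h=0}^{m-1}\frac1{\lambda_h^{1/2}-\lambda_h^{-1/2}},
\]
where $\lambda^{1/2}=\lambda^{(q+1)/2}$. Both sums are invariant under the
Galois group of $\Q(\zeta)$, so they are rational.

\begin{lemma}\label{defect}
For the piece $U_j=D(E_j)/G$, we have
\[
\frac1{|G|}\sum_{g\neq1}\sigma(g)=\frac{16\,jm\,T}{q},
\qquad
\frac1{|G|}\sum_{g\neq1}\rho(g)=\frac{j\,T'}{q}.
\]
\end{lemma}

\begin{proof}
Only the nontrivial elements of $\Gamma$ contribute. They correspond to the
roots $\lambda\neq1$, and the element associated with $\lambda$ acts on the
$i$-th summand of $E_j$ by $\lambda_i$. All summands have the same Chern
class $x$, with $x^2=0$ and $\int_Fx=2jm$. Expanding to first order in $x$,
we find
\[
\frac{\lambda e^{2x}+1}{\lambda e^{2x}-1}=v(\lambda)+4w(\lambda)x,
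\qquad
\frac1{\lambda^{1/2}e^{x/2}-\lambda^{-1/2}e^{-x/2}}
=\frac{1-\frac12v(\lambda)x}{\lambda^{1/2}-\lambda^{-1/2}}.
\]
Since $|G|=qm$, the second formula of the lemma follows at once from
\eqref{local}. For the first, \eqref{local} gives
\[
\frac1{|G|}\sum_{g\neq1}\sigma(g)
=\frac{8j}{q}\sum_{i=0}^{m-1}\sum_{\lambda\neq1}
w(\lambda_i)\prod_{h\neq i}v(\lambda_h).
\]
The substitution $\lambda\mapsto\lambda^u$ permutes the $\lambda_i$
cyclically. Hence each of the $m$ inner sums equals $2T$.
\end{proof}

Let $\Z_{(2)}$ denote the ring of rational numbers with odd denominator.

\begin{lemma}\label{parity}
The number $T'$ belongs to $\Z_{(2)}$, and $T$ is a unit of $\Z_{(2)}$.
\end{lemma}

\begin{proof}
Let $\mathcal O=\Z_{(2)}[\zeta]$. This is a free $\Z_{(2)}$-module with a
basis containing $1$, so
\[
\mathcal O\cap\Q=\Z_{(2)},\qquad 2\mathcal O\cap\Q=2\Z_{(2)}.
\]
Since $\prod_{\lambda\neq1}(1-\lambda)=q$ is odd, every $\lambda-1$ is a
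unit of $\mathcal O$. Therefore $T'\in\mathcal O\cap\Q=\Z_{(2)}$. Moreover,
$w(\lambda)\in\mathcal O$, and
\[
v(\lambda)=1+\frac2{\lambda-1}\equiv1\pmod{2\mathcal O}.
\]

Replacing $\lambda$ by $\lambda^{-1}$ preserves $w$ and changes the sign of
$v$. As $m-1$ is even, the terms of $T$ associated with $\lambda$ and
$\lambda^{-1}$ coincide. Thus $T$ is the sum of the terms with
$\lambda=\zeta^h$, $1\leq h\leq(q-1)/2$, and modulo $2\mathcal O$ we have
\[
T\equiv\sum_{h=1}^{(q-1)/2}w(\zeta^h)
=\sum_{h=1}^{(q-1)/2}\frac1{4\sin^2(\pi h/q)}
=\frac{q^2-1}{24}.
\]
Here we used the classical identity
$\sum_{h=1}^{q-1}\sin^{-2}(\pi h/q)=(q^2-1)/3$. By \eqref{prime}, we have
$q^2-1\equiv8\pmod{16}$. Hence $(q^2-1)/24$ is a unit of $\Z_{(2)}$, and so
is $T$.
\end{proof}

\subsection{Distinguishing the smooth structures}

Set
\[
\beta=\frac1q\Bigl(T'+\frac{m\,T}{2^{m-2}(2^m-1)}\Bigr).
\]
By Lemma~\ref{parity}, and since $m\geq3$, the denominator of $\beta$ in
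lowest terms is divisible by $2^{m-2}$. The proof of the next proposition
is the argument of Eells and Kuiper \cite{EK}, applied to an orbifold
filling.

\begin{proposition}\label{EKinv}
If $\Sigma_j$ is diffeomorphic to $\Sf^n$, then $j\beta\in\Z$. If there is
an orientation preserving diffeomorphism $\Sigma_j\to\Sigma_{j'}$, then
$(j-j')\beta\in\Z$.
\end{proposition}

\begin{proof}
In the first case, let $Z=W_j\cup D^{n+1}$ and $e=j$. In the second, let
$Z=W_j\cup(-W_{j'})$ and $e=j-j'$. In either case the gluing uses the given
diffeomorphism. A homotopy sphere has a unique spin structure, so $Z$ is a
compact spin orbifold. Its dimension is $4l$, where $2l=m+1$.

By Proposition~\ref{top} and the Mayer--Vietoris sequence, the underlying
space of $Z$ has the homology of $\Sf^{4l}$. In particular,
$\operatorname{sign}Z=0$. The de Rham cohomology of an orbifold is the real
cohomology of its underlying space, so the Pontryagin forms
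$p_1,\dots,p_{l-1}$ of $Z$ are exact. Thus \eqref{LA} gives
\[
\int_ZL_l=-2^{m+2}(2^m-1)\int_Z\hat A_l .
\]
Theorem~\ref{kawasaki} and Lemma~\ref{defect} now yield
\[
0=-2^{m+2}(2^m-1)\int_Z\hat A_l+\frac{16\,em\,T}{q},
\qquad
\operatorname{ind}\mathcal D=\int_Z\hat A_l+\frac{e\,T'}{q}.
\]
Eliminating the integral, we obtain $e\beta=\operatorname{ind}\mathcal D$,
which is an integer.
\end{proof}

\noindent\emph{Proof of Theorem \ref{intr}:}
Take the manifolds $\Sigma_j$ and $M_j$ with
$1\leq j<2^{m-2}=2^{(n-5)/2}$. Their homeomorphism types are given by
Proposition~\ref{top}. By Proposition~\ref{EKinv}, none of the $\Sigma_j$
is diffeomorphic to $\Sf^n$, and no two of them are diffeomorphic as
oriented manifolds.

The oriented diffeomorphism type of $M_j$ determines that of $\Sigma_j$.
Indeed, two embedded spheres that represent generators of
$H_2(M_j;\Z)=\pi_2(M_j)$ are homotopic, possibly after composing one with a
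reflection. Since $n\geq7$, they are isotopic. Two framings differ by a map
$\Sf^2\to O(n-2)$, which is homotopic to a constant and so does not affect
the result of the surgery. The same surgery turns $\Sf^2\times\Sf^{n-2}$
into $\Sf^n$. The assertions about the smooth structures of the $M_j$
therefore follow from those about the $\Sigma_j$.

If a curvature cone $C$ contains $\cR_2$, then $X_j$ admits $C$ by
Lemma~\ref{metric}. By Theorem~\ref{hoelzel}, so does $M_j$, which is
obtained from $X_j$ by surgeries on circles. If $C$ contains $\cR_3$, then
it contains $\cR_2$, and Theorem~\ref{hoelzel} also allows the surgery on
the two-sphere. Hence $\Sigma_j$ admits $C$.
\qed

\section{Proofs of Theorems \ref{main} and \ref{three} and of Corollary \ref{cor}}

\noindent\emph{Proof of Theorem \ref{main}:}
If $\kappa>3$, then $\cP_\kappa$ is a curvature cone containing $\cR_3$, by
Lemma~\ref{iscone}. Each $\Sigma_j$ admits this cone by
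Theorem~\ref{intr}, and is $\kappa$-pinchable by
Proposition~\ref{ambient}.
\qed
\medskip

\noindent\emph{Proof of Theorem \ref{three}:}
If $\kappa>2$, then $\cP_\kappa$ contains $\cR_1$ and $\cR_2$. Part (i)
follows from Theorem~\ref{intr} and Proposition~\ref{ambient}.

For part (ii), choose $s\in\{1,2\}$ so that $n-s$ is odd, and let $N^{n-s}$
be a round lens space with fundamental group $\Z/q$. The orientable
manifold $X=N\times\T^s$ has curvature operator $\cR_s$. Surgeries on loops
generating $\pi_1(X)$ produce a simply connected manifold $M^n$. It admits
$\cP_\kappa$ by Theorem~\ref{hoelzel}, and is thus $\kappa$-pinchable.

The trace of the surgeries is obtained from $X$ by attaching handles of
index $2$, and from $M$ by attaching handles of index $n-1$. Hence
$H_p(M;\Z)\cong H_p(X;\Z)$ for $3\leq p\leq n-3$. By the K\"unneth formula,
this group contains $H_p(N;\Z)\oplus H_{p-1}(N;\Z)$. One of the numbers $p$
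and $p-1$ is odd and smaller than $n-s$, and the corresponding summand is
$\Z/q$.
\qed
\medskip

\noindent\emph{Proof of Corollary \ref{cor}:}
Together with $\scal>0$, each of the listed conditions defines a curvature
cone. In (i), this is because the sum of the smallest eigenvalues is a
concave function of $\cR$. In (ii), each inequality is equivalent to a
bound on the norm of a linear function of $\cR$ by a positive multiple of
$\scal$; for the first one we use $6/n<1$. In (iii), the
Bochner--Weitzenb\"ock operator depends linearly on $\cR$. By
Theorem~\ref{intr}, it remains to check that $\cR_3$ lies in all these
cones.

The operator $\cR_3$ is a projection whose kernel has dimension
$\binom n2-\binom{n-3}2=3n-6$. This gives (i).

For $\cR=\cR_3$ we also have
\[
\frac{|\cR-\cR_I|^2}{|\cR|^2}=1-\frac{(n-3)(n-4)}{n(n-1)}
=\frac{6(n-2)}{n(n-1)}<\frac6n .
\]
If $\Pi$ is the projection onto the flat factor $\R^3$, then
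$\cR_3=\Lambda^2(I-\Pi)$ has the same Weyl part as $\Lambda^2\Pi$. The
latter operator has norm $\sqrt3$ and nonzero trace, so
$|\cR_W|<\sqrt3$. Since $\scal=(n-3)(n-4)$, this gives (ii).

Finally, the Bochner--Weitzenb\"ock operator of $\cR_3$ acts on
$\Lambda^i\R^{n-3}\otimes\Lambda^{p-i}\R^3$ as the scalar $i(n-3-i)$. If
$4\leq p\leq n-4$, then $1\leq i\leq n-4$, and the scalar is positive.
\qed

\section{Examples of pinched submanifolds}

\begin{example}[Dimension seven]
Take $m=3$, $q=13$ and $u=3$. Evaluating the two finite sums of Section~4
gives $T=3$ and $T'=30$, so that
\[
\beta=\frac1{13}\Bigl(30+\frac9{14}\Bigr)=\frac{33}{14}.
\]
By Proposition~\ref{EKinv}, the spheres $\Sigma_1,\dots,\Sigma_{13}$ are
exotic and pairwise distinct as oriented manifolds. Hence at least $14$ of
the $28$ oriented homotopy seven-spheres admit every curvature cone
containing the curvature operator of $\Sf^4\times\R^3$. The cancellation of
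the prime $13$ is a check on the signs in \eqref{local}, since the
Eells--Kuiper invariant of a homotopy seven-sphere lies in
$\frac1{28}\Z/\Z$.
\end{example}

\begin{example}[Arbitrary dimensions]
For every $n\geq12$, there are two homeomorphic but not diffeomorphic
$n$-manifolds that satisfy \eqref{pinch} with $k=6$. Write $n=n_0+d$, with
$n_0\equiv3\pmod4$ and $0\leq d\leq3$. Let $M=M_1$ be the manifold of
dimension $n_0$ given by Theorem~\ref{intr}, and let
$M'=\Sf^2\times\Sf^{n_0-2}$. The curvature operators $\cR$ on $\R^{n_0}$
with $\cR\oplus0\in\cP_6$ form a curvature cone. It contains $\cR_2$,
because $2+d<6$. Both $M$ and $M'$ admit this cone, the latter by taking
the factor $\Sf^2$ large. Thus $M\times\T^d$ and $M'\times\T^d$ are
$6$-pinchable.

Suppose that these products were diffeomorphic, with $d\geq1$. After
composing with an automorphism of the torus, we could lift the
diffeomorphism to infinite cyclic covers. This would give an $h$-cobordism
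between $M\times\T^{d-1}$ and $M'\times\T^{d-1}$. It would be a product,
since the Whitehead group of $\Z^{d-1}$ is trivial. By induction, $M$ would
be diffeomorphic to $M'$, contrary to Theorem~\ref{intr}.
\end{example}

\begin{example}[Connected sums for $k=2$]
The cone $\cP_2$ contains $\cR_1$. By Theorem~\ref{hoelzel} and
Proposition~\ref{ambient}, every connected sum of copies of
$\Sf^1\times\Sf^{n-1}$, $n\geq4$, satisfies the strict inequality
\eqref{pinch} with $k=2$. With two or more summands, the fundamental group
is free and nonabelian, so these manifolds are missing from the lists in
Theorems~1 and~2 of \cite{V1}. The proofs there invoke a theorem of Brendle
and Schoen \cite{BS} under the assumption that $M$ has nonnegative
isotropic curvature, whereas that theorem assumes this of $M\times\R^2$.
None of our arguments relies on those lists.
\end{example}

\end{document}
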